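\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\DCF}[1]{\ensuremath{\mathbf{DCF}_{#1}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ISp}{\operatorname{ISp}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\del}{\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfz}{\boldsymbol{0}}

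\begin{document}

\title[Spectra of Differentially Closed Fields]{Degree Spectra of Differentially Closed Fields in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Turing degree spectra of countable differentially closed fields, in every characteristic and for every finite number of commuting derivations. For one derivation in characteristic $0$, Marker and Miller showed that these are the jump-preimages of spectra of nontrivial graphs. We show that the same holds for several derivations, but that the answer changes in prime characteristic. There the spectra are given by graphs whose vertices are colored by reals: $\bfd$ lies in the spectrum when $\bfd'$ computes a copy of the graph along with $\bfd$-computable indices for the colors. We also characterize these spectra by a closure property. They include all upper cones, but not the set of nonzero degrees. In every characteristic, a low differentially closed field has a computable copy if and only if its types belong to a uniformly computable family; in prime characteristic it does not suffice that each type be computable.
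\end{abstract}

\maketitle

\section{Introduction}

The model theory of differential fields began with Robinson and Blum, who worked with one derivation in characteristic $0$. Wood \cite{W73} removed the restriction on the characteristic, McGrail \cite{McG} the restriction on the number of derivations, and Pierce \cite{P} both at once. So, for $p$ zero or prime and $m\geq1$, we have a theory \DCF{p,m} of differentially closed fields of characteristic $p$ with $m$ commuting derivations. For \DCF{0,1}, Marker and Miller \cite{MM} found exactly which sets of Turing degrees are the spectra of countable models. They expressly set aside the other cases.

Here we answer the question for all $p$ and $m$. The number of derivations turns out to be irrelevant, and so does the choice of the prime, but zero and prime characteristic differ. In characteristic $p>0$, the type of a single element can carry an arbitrary real. To build a copy of a field, a degree must compute these reals itself, while its jump suffices to say how they fit together. Theorem \ref{thm:main} makes this precise and shows that every pattern of this kind occurs. The resulting class of spectra lies strictly between the class found by Marker and Miller and the class of spectra of all nontrivial graphs.

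The main new ingredient is algebraic. The coding in \cite{MM} uses Manin kernels, in characteristic $0$. We use instead infinite sequences of eigenvectors of a derivation, each determined by the eigenvalue of the one before, and we show that passing to the differential closure creates essentially no new sequences of this sort. We begin with the background needed to state and prove these results.

\subsection{Background in Differential Algebra}

Fix $p$ and $m$. A \emph{differential field} is a field $k$ of characteristic $p$ with commuting derivations $\del_1,\ldots,\del_m$. Its \emph{constants} are the elements killed by every $\del_i$, and they form a subfield $C_k$. We write $k\{\vec Y\}$ for the ring of differential polynomials in a finite tuple $\vec Y$, and $k\la\vec b\ra$ for the differential field generated by $\vec b$ over $k$. The derivations extend uniquely to the separable closure $k^s$. We call $k$ \emph{differentially perfect} if $p=0$ or $C_k=k^p$. The following facts are standard; see \cite{K}, Chapter II, \S\S1--3 and Chapter III, \S4.

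\begin{lemma}\label{lem:alg}
Let $L$ and $M$ be differential field extensions of $k$.
\begin{enumerate}
\item If $k$ is differentially perfect, then $L/k$ is separable, and when $p>0$ we have $C_L\cap kL^p=L^p$.
\item If $L/k$ is separable, then $L$ and $M$ embed over $k$ into a common differential field.
\item \emph{(Basis Theorem.)} If $k$ is differentially perfect, then every subset of $k\{\vec Y\}$ has a finite subset with the same zeros in all differential field extensions of $k$.
\end{enumerate}
\end{lemma}

Item (1) comes from the linear disjointness of $k$ and $C_L$ over $C_k$. For its last clause, write a constant in $kL^p$ as an $L^p$-linear combination of a basis of $k$ over $k^p$ containing $1$. Item (2) holds because $L\otimes_kM$ is reduced, and the minimal primes of a reduced differential ring are differential ideals.

We also need a criterion for solvability. Let $R_j\subseteq k\{\vec Y\}$ be the ring of differential polynomials of order at most $j$. Rank the derivatives $\del_1^{e_1}\cdots\del_m^{e_m}Y_h$ lexicographically by $(\sum_i e_i,h,e_1,\ldots,e_{m-1})$. A derivative $v$ is a \emph{separable leader} of a prime ideal $\fp$ if some $f\in\fp$, involving no derivative ranked above $v$, has $\partial f/\partial v\notin\fp$. In terms of ideals, Pierce's criterion reads as follows.

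\begin{thm}[Pierce; \cite{P}, Theorem 4.3]\label{thm:Pierce}
Let $j\geq1$, and let $\fp$ be a prime ideal of $R_{2j}$ with $\del_i(\fp\cap R_{2j-1})\subseteq\fp$ for all $i$. Suppose that every separable leader of $\fp$ is a (possibly improper) derivative of one of order at most $j$. Then $\fp\cap R_{2j-1}$ has a zero in some differential field extension of $k$.
\end{thm}

\subsection{Background in Model Theory}

The existentially closed differential fields are the models of a first-order theory $T=\DCF{p,m}$, by \cite{P}. They are separably closed and differentially perfect. A recent account of the case $p>0$ is \cite{KLM}.

Our language $\cL$ is that of differential rings, with a symbol for inversion ($0^{-1}=0$) and, if $p>0$, a symbol $\rho$. Here $\rho(x)=x^{1/p}$ when $x$ is constant, and $\rho(x)=0$ otherwise. The added functions can be computed from the others by searching, so they affect no Turing degrees. The $\cL$-substructures of models of $T$ are exactly the differentially perfect fields. These amalgamate, by Lemma \ref{lem:alg}, and so the model-complete theory $T$ eliminates quantifiers in $\cL$. Accordingly, the \emph{type} $\tp(\vec a)$ of a tuple will mean its quantifier-free $\cL$-type, viewed as an element of $2^\omega$.

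Let $k$ be countable and differentially perfect. A formula with parameters from $k$ is \emph{satisfiable over $k$} if it has a solution in some model of $T$ containing $k$, or equivalently in every such model. A \emph{differential closure} of $k$ is a countable model of $T$ which contains $k$ and is atomic over $k$. Any two are isomorphic over $k$, by a back-and-forth argument. We construct them in Section \ref{sec:closure}.

\subsection{Background in Computable Model Theory}

The \emph{spectrum} $\Spec(M)$ of a countably infinite structure $M$ is the set of degrees of its copies with domain $\omega$. A structure is \emph{automorphically trivial} if every permutation fixing a certain finite set pointwise is an automorphism; no infinite field is. The spectrum of a nontrivial structure is closed upwards, by Knight \cite{K86}, and is also the spectrum of a nontrivial graph, by Hirschfeldt, Khoussainov, Shore and Slinko \cite{HKSS}. All our graphs are countably infinite, symmetric and irreflexive.

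A \emph{presentation} of a countable structure is the set of quantifier-free formulas true of some enumeration $x_0,x_1,\ldots$ of it, with repetitions allowed. So, for $K\models T$, we have $\bfd\in\Spec(K)$ if and only if $\bfd$ computes a presentation of $K$. The type of a tuple uniformly computes a presentation of the substructure it generates.

Write $\bfc\sim_1\bfd$ when $\bfc'=\bfd'$. This is the theorem we extend.

\begin{thm}[Marker \& Miller; \cite{MM}, Theorem 5.5]\label{thm:MM}
The following classes coincide: the spectra of countable models of \DCF{0,1}; the sets $\{\bfd:\bfd'\in\Spec(G)\}$, for automorphically nontrivial graphs $G$; and those spectra of automorphically nontrivial graphs which are unions of $\sim_1$-classes.
\end{thm}

In particular, low models of \DCF{0,1} have computable copies. Calvert, Frolov, Harizanov, Knight, McCoy, Soskova and Vatev \cite{C+} derived this consequence from a general jump inversion theorem, and Maia \cite{Maia} has given another general theorem of that kind. Miller \cite{Mil} showed that, in an expanded language and on a cone, models of \DCF{0,1} realize the spectra of all nontrivial graphs. The following notions will take the place of jump-preimages in prime characteristic.

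\begin{defn}
A degree $\bfd$ \emph{indexes} a sequence $(Z_n)$ of elements of $2^\omega$ if, for $D\in\bfd$, there is a $D'$-computable function $e$ with $Z_n=\Phi^D_{e(n)}$ for all $n$.

A \emph{colored graph} is a graph $G$ with an arbitrary map $\chi:G\to2^\omega$. Its \emph{index spectrum} $\ISp(G,\chi)$ is the set of all $\bfd$ such that, for some one-to-one enumeration $(v_n)$ of the vertices, the edge relation is $\bfd'$-computable and $\bfd$ indexes $(\chi(v_n))$.
\end{defn}

If $G$ is nontrivial and every color is $0^\omega$, then $\ISp(G,\chi)$ is the jump-preimage of $\Spec(G)$.

\begin{lemma}\label{lem:index}
Suppose that $\bfd$ indexes $(Z_n)$, and let $D\in\bfd$.
\begin{enumerate}
\item There are binary strings $\sigma_{n,s}$, finite or infinite, such that $D$ uniformly decides whether $x<|\sigma_{n,s}|$ and if so computes $\sigma_{n,s}(x)$, and such that for each $n$ exactly one $\sigma_{n,s}$ is infinite, and this one equals $Z_n$. Hence some uniformly $D$-computable sequence consists of all the $Z_n$ and some finite sets.
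\item Suppose that $\bfd$ also indexes a sequence $(W_i)$ in which every $Z_n$ occurs. Then $\bfd'$ computes a function $h$ with $Z_n=W_{h(n)}$. Hence every $\bfc$ which indexes $(W_i)$ and has $\bfc'\geq\bfd'$ also indexes $(Z_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $e(n)=\lim_se(n,s)$, with a $D$-computable approximation. If $s>0$ and $e(n,s)=e(n,s-1)$, let $\sigma_{n,s}$ be empty. Otherwise treat $x=0,1,\ldots$ in turn. End the string if $e(n,t)\neq e(n,s)$ for some $t$ with $s<t\leq s+x$. If there is no such $t$, search simultaneously for a later change in the approximation and for convergence of $\Phi^D_{e(n,s)}(x)$ to a bit. One search must succeed, and we end the string or append the bit accordingly. Only the string begun at the last change is infinite.

For (2), the condition $Z_n=W_i$ is $\Pi^D_1$ once both indices are known.
\end{proof}

\section{Computable Differential Closures}\label{sec:closure}

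For $m=1$, differential closures in prime characteristic are due to Shelah \cite{Sh} and Wood \cite{W74}, and the computable differential closures used in \cite{MM} are due to Harrington \cite{H}. We need uniform versions of these results for all $p$ and $m$, and we prove them by the usual route of constrained extensions. Throughout this section, $k$ is a countable differentially perfect field, and all procedures are uniform in an oracle for a presentation of $k$.

\begin{lemma}\label{lem:decide}
Satisfiability over $k$ of quantifier-free formulas is decidable.
\end{lemma}

This is implicit in Pierce's axiomatization of $T$; we give the details.

\begin{proof}
In a model of $T$, we have $z=\rho(w)$ if and only if either $z^p=w$, or $z=0$ and some $\del_iw\neq0$. Inverses and inequations can likewise be removed by adding variables. Thus each quantifier-free formula is effectively equivalent to a finite disjunction of formulas $\exists\vec Z\,(\Sigma=0)$, where $\Sigma$ is a finite set of differential polynomials over $k$. It suffices to decide whether such a $\Sigma$ has a zero in some differential field extension. If it has none, the Completeness Theorem gives a proof of this from the diagram of $k$. So we need only recognize the positive instances.

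By Rabin's construction \cite{R}, we can present an algebraic closure $\bar k$ of $k$. Within it we enumerate $k^s$ and compute its derivations. Form the rings $R_j$ over $k^s$. We search for $j\geq1$ and a finite subset of $R_{2j}$ which generates a prime ideal over $\bar k$, and whose (necessarily prime) ideal $\fp$ in $R_{2j}$ satisfies the hypotheses of Theorem \ref{thm:Pierce}, with $\Sigma\subseteq\fp\cap R_{2j-1}$. These conditions are decidable. Indeed, primality over an algebraically closed field is decidable \cite{Se}, Gr\"obner bases give ideal membership and generators of elimination ideals, and by the Leibniz Rule both the condition on $\del_i$ and the property of being a separable leader can be tested on such generators. If the search succeeds, then $\Sigma$ has a zero.

Conversely, let $\vec b$ be a zero of $\Sigma$ in an extension $L$, which we may assume contains $k^s$. Since $L/k$ is separable, so is $L/k^s$, and hence $L/k^s$ is regular. If $P$ is the ideal of $\vec b$ over $k^s$, it follows that each $P\cap R_{2j}$ stays prime over $\bar k$. By Dickson's Lemma, all separable leaders of $P$ are derivatives of finitely many of them. So generators of $P\cap R_{2j}$ pass our test when $j$ is large.
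\end{proof}

The next lemma plays the part of the type function in \cite{MM}.

\begin{lemma}\label{lem:isolate}
Given a quantifier-free formula $\theta$ satisfiable over $k$, we can compute a presentation of a differentially perfect extension $L=k\la\vec b\ra$, with the embedding of $k$ and the finite tuple $\vec b$, such that $\vec b$ has isolated type over $k$ and an initial segment of $\vec b$ satisfies $\theta$.
\end{lemma}

\begin{proof}
Begin with one satisfiable system from the disjunction just described. Go through all differential polynomials over $k$ in its variables, adding each to the system whenever the result still has a zero. The set $P$ so obtained is decidable, by Lemma \ref{lem:decide}, and has a zero $\vec b$, by compactness. By construction, the ideal over $k$ of \emph{any} zero of $P$ is exactly $P$. So $P$ is a prime differential ideal, and we can present $L=k\la\vec b\ra$. By the Basis Theorem, some finite $\Sigma\subseteq P$ has the same zeros as $P$. All these zeros generate copies of $L$ over $k$. If $L$ is differentially perfect, then these copies are $\cL$-substructures, and so $\Sigma=0$ isolates the type of $\vec b$.

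Suppose then that $p>0$ and that $c=f(\vec b)/g(\vec b)$ lies in $C_L\setminus L^p$. By Lemma \ref{lem:alg}(1), $c\notin kL^p$. So $c$ is transcendental over $k$, since otherwise it would be separably algebraic and would lie in $k(c^p)$. Let $B$ be a $p$-basis of $k$. Then $B\cup\{c\}$ is a $p$-basis of $k(c)$. It is $p$-independent in $L$, because $L/k$ is separable and $c\notin L^p(B)$. Hence $L/k(c)$ is separable.

In an $\aleph_1$-saturated model $U\supseteq k$ of $T$, consider the formula
$$\exists\vec Y\,[\,\Sigma(\vec Y)=0~\&~f(\vec Y)=u^pg(\vec Y)\,].$$
If $u$ satisfies it, then $u^p$ is the image of $c$ under an embedding over $k$, so $u$ is transcendental over $k$. Conversely, if $u$ is transcendental, then $c\mapsto u^p$ embeds the differential field $k(c)$ into $U$. By Lemma \ref{lem:alg}(2) and existential closedness, $u$ satisfies the formula. Thus the elements of $U$ algebraic over $k$ form a definable set. This set is countably infinite, contradicting saturation.
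\end{proof}

\begin{prop}\label{prop:closure}
From a presentation of $k$ we can compute a presentation of a differential closure of $k$. It is the union of a chain $k=k_0\subseteq k_1\subseteq\cdots$ of differentially perfect fields, each finitely generated over $k$ as a differential field.
\end{prop}

\begin{proof}
Form $k_{s+1}=k_s\la\vec b_s\ra$ by Lemma \ref{lem:isolate}, using Lemma \ref{lem:decide} and bookkeeping to ensure that each satisfiable quantifier-free formula over each $k_t$ eventually receives a solution. The union is existentially closed. By transitivity of isolation, $(\vec b_0,\ldots,\vec b_s)$ has isolated type over $k$, and hence so does each tuple from $k_{s+1}$.
\end{proof}

\section{Sequences of Eigenvectors}\label{sec:eigen}

In this section and the next, $p$ is prime. On a differentially perfect field $L$, the map $\del_1$ is $L^p$-linear. We reserve the word \emph{eigenvector} for an element $z\neq0$ such that $\del_1z/z$ is constant and $\del_iz=0$ for all $i>1$. For such $z$ put $\ell(z)=\rho(\del_1z/z)$, so that
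$$\del_1z=\ell(z)^p\,z.$$
The eigenvectors form a multiplicative group, with $\ell(zw)=\ell(z)+\ell(w)$. The image of $\ell$ is thus an $\Fp$-subspace $\Lambda(L)$ of $L$. (The fixed points of $\ell$ solve a Bernoulli equation $\del_1y=y^{p+1}$; compare \cite{KLM}.)

If the values $\ell(z_j)$ of a family of eigenvectors are linearly independent over $\Fp$, then the $z_j$ are $p$-independent in $L$. Indeed, the monomials in the $z_j$ with exponents less than $p$ have distinct eigenvalues, and so are linearly independent over $L^p$.

\begin{defn}
Let $X$ be a countable set of indeterminates, and $V$ the $\Fp$-span of $X\cup\{1\}$. A \emph{scheme} on $X$ is a map $\lambda:X\to V$ such that the family $(\lambda(x))_{x\in X}$ is linearly independent over $\Fp$. The \emph{field of the scheme} is $k=\Fp(X)$, with $\del_1x=\lambda(x)^px$ for $x\in X$, and $\del_i=0$ for $i>1$.
\end{defn}

The monomials in $X$ with exponents less than $p$ form a basis of $k$ over $k^p$ which diagonalizes $\del_1$, and only the monomial $1$ has eigenvalue $0$. So $k$ is differentially perfect, and $\ell(x)=\lambda(x)$ on $X$. Fix such a field $k$. The following lemma uses the action of derivations on differentials, as in Johnson \cite{J} and Ax \cite{Ax}.

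\begin{lemma}\label{lem:cosets}
If $L=k\la\vec b\ra$ is differentially perfect and $\vec b$ is finite, then $\Lambda(L)$ meets only finitely many cosets of $V$.
\end{lemma}

\begin{proof}
The rule $\del_i(f\,dg)=(\del_if)\,dg+f\,d(\del_ig)$ makes the space $\Omega_{L/k}$ of K\"ahler differentials a left module over the ring $L[\del_1,\ldots,\del_m]$ of linear differential operators. This ring is left Noetherian, being an iterated Ore extension of a field, and the module is generated by the differentials of the entries of $\vec b$. For an eigenvector $z\in L$ we have
$$\del_i(dz/z)=d(\del_iz/z)=0,$$
since $\del_iz/z\in L^p$. So the $L$-span of any set of such forms $dz/z$ is a submodule. By the ascending chain condition, the span of all of them has finite dimension $N$ over $L$.

Suppose that $\ell(z_1),\ldots,\ell(z_n)$ are $\Fp$-linearly independent modulo $V$. They remain independent when the $\ell(x)$, $x\in X$, are added, and so $X\cup\{z_1,\ldots,z_n\}$ is $p$-independent in $L$. Thus $z_1,\ldots,z_n$ are $p$-independent over $L^p(X)=kL^p$, which means that $dz_1,\ldots,dz_n$ are linearly independent in $\Omega_{L/k}$. Hence $n\leq N$, and $\Lambda(L)$ meets at most $p^N$ cosets of $V$.
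\end{proof}

\begin{prop}\label{prop:rigid}
Let $w_0,w_1,\ldots$ be pairwise distinct eigenvectors in the differential closure of $k$, with $\ell(w_n)-w_{n+1}\in V$ for all large $n$. Then for all large $n$ we have $w_n=\alpha_nx_n$, with $\alpha_n\in\Fp^\times$ and $x_n\in X$.
\end{prop}

\begin{proof}
Discard finitely many terms, so that the hypothesis holds for all $n$. Some field $k_s$ from Proposition \ref{prop:closure} contains $w_0$. It contains $V$ and is closed under $\ell$, so it contains every $w_n$. By Lemma \ref{lem:cosets}, the $w_n$ lie in finitely many cosets of $V$.

The elements of $X\cup\{1\}$ lie in distinct eigenspaces of $\del_1$. So each eigenspace meets $V$ either in $\{0\}$ or in a line $\Fp x$ with $x\in X\cup\{1\}$. Now suppose that $w\notin V$ and $w'$ are eigenvectors with $w-w'\in V$. If their eigenvalues differed, then taking components in the eigenspace of $w$ would give $w\in V$. So $w-w'$ lies in that eigenspace, leaving at most $p$ possibilities for $w'$. Thus each coset other than $V$ contains only finitely many $w_n$. Almost all $w_n$ therefore lie in $V\setminus\Fp$, and these have the required form.
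\end{proof}

A simple case shows how we will use this. Call a sequence $(z_n)$ of pairwise distinct eigenvectors a \emph{ray} if $\ell(z_n)=z_{n+1}$ for all $n$. Say that two sequences \emph{share a tail} if they become equal when finitely many initial terms are deleted from each, not necessarily the same number. Take the scheme $\lambda(a_{v,n})=a_{v,n+1}$, where $v$ ranges over a countable set and $n\in\omega$. By Proposition \ref{prop:rigid}, every ray in the differential closure shares a tail with exactly one of the rays $(a_{v,n})_n$. Since being the first term of a ray is a $\Pi_1$ property, the jump of any copy of the field can recover the set of indices $v$. These will be the vertices of our graph. Further sequences, running alongside the rays, will spell out the edges and colors.

\section{Noncomputable Fields of Prime Characteristic}\label{sec:coding}

\begin{thm}\label{thm:coding}
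Let $p$ be prime and $m\geq1$. For every colored graph $(G,\chi)$, there is a countable $K\models\DCF{p,m}$ with $\Spec(K)=\ISp(G,\chi)$.
\end{thm}

\begin{proof}
Let $I$ range over the sets of one or two vertices. Put $Z_{\{v\}}=\chi(v)$, and for $u\neq v$ let $Z_{\{u,v\}}$ be $1^\omega$ or $0^\omega$ according as $u$ and $v$ are adjacent or not. Then $\bfd\in\ISp(G,\chi)$ if and only if $\bfd$ indexes $(Z_I)$ under some identification of the vertices with $\omega$.

Since Proposition \ref{prop:rigid} controls only tails, we use a redundant code. For $Z\in2^\omega$ let
$$Z^*=0^{n_0}\,1\,0^{n_1}\,1\,0^{n_2}\,1\cdots,$$
where the binary expansion of $n_j$ is $1$ followed by the first $j$ bits of $Z$. Each of $Z$ and $Z^*$ is uniformly computable from the other, and $\cC=\{Z^*:Z\in2^\omega\}$ is a $\Pi^0_1$ class. Members of $\cC$ have infinitely many $1$'s, and two members which share a tail are equal.

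Our scheme has variables $a_{v,n}$, for $v\in G$ and $n\in\omega$, with $\lambda(a_{v,n})=a_{v,n+1}$. Its other variables are grouped into disjoint \emph{chains}. For a finite or infinite binary string $\sigma$, a chain of kind $(I,\sigma)$ has variables $b_n$, for the natural numbers $n\leq|\sigma|$, with
$$\lambda(b_n)=b_{n+1}+\sum_{v\in I}a_{v,n}+\sigma(n)\qquad(n<|\sigma|),$$
and with $\lambda(b_{|\sigma|})=b_0$ if $\sigma$ is finite. For each $I$ we include one chain of kind $(I,Z_I^*)$, and $\aleph_0$ chains of kind $(I,\sigma)$ for each finite $\sigma$. Now $\lambda$ maps the $a$-variables injectively to $a$-variables, and modulo the span of these and $1$, it maps the chain variables injectively to chain variables. So $\lambda$ is a scheme. Let $k$ be its field, and $K$ the differential closure of $k$.

Suppose first that $\bfd\in\ISp(G,\chi)$, and identify the vertices with $\omega$ so that $\bfd$ indexes $(Z_I^*)$. Take the strings $\sigma_{I,s}$ of Lemma \ref{lem:index}(1). Build a chain of kind $(I,\sigma_{I,s})$ for every $I$ and $s$, along with infinitely many chains of every finite kind. This scheme is $\bfd$-computable and is isomorphic to ours. So $\bfd$ computes a presentation of $k$, and $\bfd\in\Spec(K)$ by Proposition \ref{prop:closure}.

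The converse requires two claims.

\medskip\noindent\emph{Claim 1. Each ray in $K$ shares a tail with $(a_{v,n})_n$ for exactly one $v$.}

Let $(z_n)$ be a ray. For large $n$, Proposition \ref{prop:rigid} gives $z_n=\alpha_nx_n$, so $\lambda(x_n)=z_{n+1}$ has only one term. Hence $x_n$ is an $a$-variable or the last variable of a finite chain. In the second case $z_{n+1}=b_0$, which must again be the last variable of that chain. Then $z_{n+2}=z_{n+1}$, which is impossible. So $x_n=a_{v,j}$ for some $v$ and $j$, and $z_{n+i}=a_{v,j+i}$ for all $i\geq1$. Uniqueness is clear.

\medskip
An \emph{$I$-witness} consists of rays $(z^v_n)_n$ sharing tails with $(a_{v,n})_n$, for $v\in I$, a sequence $(w_n)$ of pairwise distinct nonconstant eigenvectors in $K$, and a sequence $\tau\in\cC$, such that
\begin{equation}\label{eq:witness}
\ell(w_n)=w_{n+1}+\sum_{v\in I}z^v_n+\tau(n)\qquad\text{for all }n.
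\end{equation}

\noindent\emph{Claim 2. There is an $I$-witness, and every $I$-witness has $\tau=Z_I^*$.}

The infinite chain for $I$ supplies one. Given any $I$-witness, $z^v_n$ is among the variables $a_{v,j}$ for large $n$, so Proposition \ref{prop:rigid} applies to $(w_n)$. For all large $n$, then, \eqref{eq:witness} is an equation in $V$:
$$\lambda(x_n)=\alpha_{n+1}x_{n+1}+\sum_{v\in I}z^v_n+\tau(n).$$
Choose a large $n$ with $\tau(n)=1$. Then $\lambda(x_n)$ has nonzero constant term, so $x_n$ is a variable $b_j$ in a chain, say of kind $(I_0,\sigma)$. The left side involves exactly one chain variable, which must be $x_{n+1}$. The right side therefore involves $a$-variables, and so $j<|\sigma|$. Comparing coefficients gives $x_{n+1}=b_{j+1}$, $I_0=I$ and $\tau(n)=\sigma(j)$. As $x_{n+1}$ is again a chain variable, this comparison can be repeated at $n+1,n+2,\ldots$. So $\sigma$ is infinite and shares a tail with $\tau$. Thus $\sigma=Z_I^*$, and $\tau=Z_I^*$.

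\medskip
Now suppose that $D\in\bfd$ computes a copy of $K$, and work in that copy. A ray is uniformly $D$-computable from its first term, and being such a first term is $\Pi^D_1$. Two rays share a tail if and only if they have a term in common, which is $\Sigma^D_1$. By Claim 1, $D'$ can therefore list one ray for each vertex. This list identifies the vertices with $\omega$.

Two elements $w$ and $w+1$ cannot both be nonconstant eigenvectors. Their eigenvalues $\mu$ and $\mu'$ would satisfy $(\mu-\mu')w=\mu'\neq0$, making $w$ constant. So \eqref{eq:witness} determines $\tau(n)$ and $w_{n+1}$ from $w_n$ and the $z^v_n$, and $D$ can decide whether suitable values exist and compute them. Consequently, the statement that given elements $w_0$ and $z^v_0$ ($v\in I$) begin an $I$-witness is a conjunction of $\Pi^D_1$ and $\Sigma^D_1$ conditions. With $D'$ we search for such elements. They provide a $D$-index for $\tau$, and by Claim 2 a $D$-index for $Z_I$. Hence $\bfd\in\ISp(G,\chi)$.
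\end{proof}

\section{Low Fields in Every Characteristic}\label{sec:low}

We now allow $p=0$ again. Say that $\bfd$ \emph{indexes the types of $K$} if, for some enumeration of $K$, it indexes the family $(\tp(\vec a))$, where $\vec a$ runs over the finite tuples from that enumeration.

\begin{thm}\label{thm:invert}
For a countable $K\models\DCF{p,m}$, we have $\bfd\in\Spec(K)$ if and only if $\bfd$ indexes the types of $K$.
\end{thm}

The strategy is that of Marker and Miller. We copy $K$ according to our current guesses at its types. An element created under a wrong guess is given an isolated type over the elements of higher priority, so that $K$ is certain to contain a partner for it. This argument was put in general form in \cite[Theorem 2.5]{C+}, whose hypothesis of effective type completion corresponds to our Lemma \ref{lem:isolate}; jump-computable indices for types are also the input to the theorem of \cite{Maia}. We give the construction in the form we need.

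\begin{proof}
One direction is immediate. For the other, fix $D\in\bfd$ and a suitable enumeration $x_0,x_1,\ldots$ of $K$. By Lemma \ref{lem:index}(1), the types realized in $K$ occur in a uniformly $D$-computable sequence. Turn each member of this sequence into a genuine $n$-type, for each $n$, by following its decisions on formulas whenever the result remains satisfiable, and reversing them otherwise. This is effective, by Lemma \ref{lem:decide} over the prime field. We get a uniformly $D$-computable sequence $(t_i)$ of types, of known arities. By Lemma \ref{lem:index}(2), $D'$ computes from each $\vec a$ a number $i(\vec a)$ with $t_{i(\vec a)}=\tp(\vec a)$.

Define a partial $D'$-computable function $W(n,\vec a,e)$ as follows. It searches for the first $b\in K$ such that no convergent value of $\Phi^D_e$ disagrees with $\tp(\vec a,b)$, and outputs $(b,i(\vec a,b,x_n))$. Let $W_s$ be the usual $D$-computable approximation. Where $W$ converges, $W_s$ agrees with it for all large $s$.

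We build a presentation in the variables $y_0,y_1,\ldots$, as the union of finite conjunctions $\psi_s$, starting from the empty one. List the quantifier-free formulas in these variables as $\theta_0,\theta_1,\ldots$. A \emph{commitment} $q(\vec v)$ is a type $q$, given by a $D$-index, applied to a tuple $\vec v$ of these variables, possibly with repetitions. A formula $\psi$ is \emph{compatible} with it if $q(\vec v)\cup\{\psi\}$ is realized in a model of $T$. Compatibility is $D$-decidable: present the substructure generated by a realization $\vec c$ of $q$, and apply Lemma \ref{lem:decide} to $(\psi~\&~\vec v=\vec c)$.

At each stage we keep a finite list $Q_0,R_0,Q_1,R_1,\ldots$ of commitments, each compatible with $\psi_s$. Here $Q_n=q_n(\vec v_n)$ comes with a tuple $\vec a_n\in K^{2n}$, and $R_n=r_n(\vec v_n,y_n)$ has index $e_n$. Initially the list contains only $Q_0$, the type of the empty tuple. Stage $s+1$ has three steps.

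\begin{enumerate}
\item Look for the first $Q_{n+1}$ on the list such that $W_s(n,\vec a_n,e_n)$ is not the value with which $Q_{n+1}$ was created. If there is one, delete it and all later commitments.
\item Let $\psi_{s+1}$ be $(\psi_s~\&~\theta_s)$ or $(\psi_s~\&~\neg\theta_s)$, chosen to be compatible with each member of as long an initial segment of the list as possible. Delete the rest of the list.
\item If the list ends with $Q_n$, apply Lemma \ref{lem:isolate} to $(\psi_{s+1}~\&~\vec v_n=\vec c)$, over the substructure generated by a realization $\vec c$ of $q_n$, counting $y_n$ among the variables. Let $r_n$ be the type of $\vec c$ followed by the resulting value of $y_n$, and append $R_n$.

If instead the list ends with $R_n$, and $W_s(n,\vec a_n,e_n)=(b,i)$, choose a variable $w$ not occurring in $\psi_{s+1}$ or $(\vec v_n,y_n)$. If $t_i$ has arity $2n+2$ and $\psi_{s+1}$ is compatible with $t_i(\vec v_n,y_n,w)$, append this commitment as $Q_{n+1}$, with $\vec a_{n+1}=(\vec a_n,b,x_n)$. In all other cases append nothing.
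\end{enumerate}

Step (2) never deletes from an initial segment in which each commitment contains the preceding ones, since one of the two choices is compatible with its last member. We show by induction that each $Q_n$ is eventually permanent, contains all earlier commitments, and has $q_n=\tp(\vec a_n)$. This holds for $Q_0$.

Assume it for $Q_n$. Step (3) ensures that some $R_n$ follows $Q_n$. It contains $Q_n$, so it too is permanent. Since $r_n$ describes an isolated type over a realization of $q_n$, some $b\in K$ has $\tp(\vec a_n,b)=r_n$. Thus $W(n,\vec a_n,e_n)$ converges, say to $(b,i)$. Once the approximation has settled, step (1) removes any $Q_{n+1}$ created with another value. The correct value passes the test in step (3): $\psi_{s+1}$ is compatible with $R_n$, the type $t_i$ extends $r_n$, the variable $w$ is new, and $T$ eliminates quantifiers. So a correct $Q_{n+1}$ is eventually on the list, and thereafter neither step (1) nor step (2) deletes it. This completes the induction.

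The union $\Gamma$ of the $\psi_s$ is $D$-computable and decides every quantifier-free formula. It is compatible with each permanent $Q_n$, so it contains $Q_n$. The assignments $\vec v_n\mapsto\vec a_n$ therefore combine into a well-defined map under which $\Gamma$ is true in $K$. Every $y_n$ is in its domain and every $x_n$ is in its range. So $\Gamma$ is a presentation of $K$.
\end{proof}

\begin{cor}\label{cor:low}
Let $K\models\DCF{p,m}$ be countable, and consider the condition that all types realized in $K$ occur in one uniformly computable sequence.
\begin{enumerate}
\item Under this condition, $\bfc\in\Spec(K)$ and $\bfd'\geq\bfc'$ imply $\bfd\in\Spec(K)$.
\item If $K$ is low, then it has a computable copy if and only if the condition holds.
\item If $p=0$, the condition always holds.
\end{enumerate}
\end{cor}

\begin{proof}
Every degree indexes a uniformly computable sequence, so (1) follows from Lemma \ref{lem:index}(2) and Theorem \ref{thm:invert}. This gives one direction of (2), and the other is clear.

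For (3), given a finite $\Sigma\subseteq\Q\{\vec Y\}$, let $I(\Sigma)$ be the set of $g\in\Q\{\vec Y\}$ for which $(\Sigma=0~\&~g\neq0)$ is unsatisfiable. These sets are uniformly computable, by Lemma \ref{lem:decide}. By the Basis Theorem, the ideal of each tuple over $\Q$ is one of them. In characteristic $0$, a fixed truth-table procedure computes the type of a tuple from its ideal.
\end{proof}

In prime characteristic, the uniformity in (2) cannot be dropped.

\begin{prop}\label{prop:low}
For $p$ prime and $m\geq1$, there is a low model of \DCF{p,m} which realizes only computable types but has no computable copy.
\end{prop}

\begin{proof}
We first build a low c.e.\ set $A$ whose columns $A_e=\{x:\la e,x\ra\in A\}$ are computable, but do not all occur in any uniformly computable sequence. The requirement $P_{e,i}$ starts once $P_{e,i-1}$ has finished (or at stage $e$, if $i=0$). It picks a witness $x$ larger than all witnesses and uses seen so far, and waits for $\varphi_e(i,x)$ to converge. It then puts $\la e,x\ra$ into $A$ if the value is $0$, and in any case finishes permanently. Whenever a new convergent computation $\Phi^A_j(j)$ appears, each waiting $P_{e,i}$ with $\la e,i\ra>j$ replaces its witness.

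Each requirement enumerates at most one number. So for each $j$ only finitely many such computations appear, $A$ is low, and each witness is replaced finitely often. If every $P_{e,i}$ finishes, then the witnesses for column $e$ increase without bound and only the current one can enter, so $A_e$ is computable. Otherwise $A_e$ is finite. If $\varphi_e$ is total, then every $P_{e,i}$ finishes, and $A_e\neq\varphi_e(i,\cdot)$ for all $i$.

Apply Theorem \ref{thm:coding} to the edgeless graph on $\omega$ with $\chi(e)=A_e$, obtaining $K$. Its spectrum contains the degree of $A$, but not $\bfz$, by Lemma \ref{lem:index}(1). Since $\emptyset''$ can find computable indices for the $A_e$, the spectrum contains every $\bfd$ with $\bfd'\geq\bfz''$. All these degrees compute each type realized in $K$. But no noncomputable set is computable from all of them (see \cite[Lemma 5.4]{MM}).
\end{proof}

\section{Spectra in Every Characteristic}\label{sec:spectra}

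One step remains in characteristic $0$.

\begin{prop}\label{prop:transfer}
For every countable $K_1\models\DCF{0,1}$ and every $m\geq1$, some countable $K\models\DCF{0,m}$ has the same spectrum as $K_1$.
\end{prop}

\begin{proof}
Put $\del_i=0$ on $K_1$ for $i>1$, and let $K$ be the differential closure of the result. Then $\Spec(K_1)\subseteq\Spec(K)$, by Proposition \ref{prop:closure}. For the reverse inclusion, it suffices to show that $K_1$ equals
$$F=\{a\in K:\del_ia=0\text{ for all }i>1\}.$$
Let $a\in F$, and let $\theta(Y)$ be a Boolean combination of differential polynomial equations isolating its type over $K_1$. Form $\theta_1$ by substituting $0$ for each derivative of $Y$ which involves some $\del_i$ with $i>1$. The two formulas agree on $F$. As $K_1$ is existentially closed in $(F,\del_1)$, some $b\in K_1$ satisfies $\theta_1$, hence $\theta$. So $a$ and $b$ have the same type over $K_1$, and $a=b$.
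\end{proof}

In prime characteristic, $\sim_1$ must be refined so as to respect the way in which a degree computes a given family of reals.

\begin{defn}
For a nonempty countable $\cF\subseteq2^\omega$, write $\bfc\sim_\cF\bfd$ if $\bfc'=\bfd'$ and some sequence with range $\cF$ is indexed by both $\bfc$ and $\bfd$.
\end{defn}

By Lemma \ref{lem:index}(2), if $\bfc\sim_\cF\bfd$, then $\bfc$ and $\bfd$ index exactly the same sequences of members of $\cF$. So $\sim_\cF$ is an equivalence relation on the set of degrees which index some enumeration of $\cF$. For $\cF=\{0^\omega\}$ it is just $\sim_1$.

\begin{thm}\label{thm:main}
Let $m\geq1$, and let $\cS$ be a set of Turing degrees. For $p$ prime, the following are equivalent.
\begin{enumerate}
\item $\cS=\Spec(K)$ for some countable $K\models\DCF{p,m}$.
\item $\cS=\ISp(G,\chi)$ for some colored graph $(G,\chi)$.
\item $\cS=\Spec(J)$ for some automorphically nontrivial graph $J$, and $\cS$ is a union of $\sim_\cF$-classes for some nonempty countable $\cF\subseteq2^\omega$.
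\end{enumerate}
For $p=0$ they are again equivalent, if in (2) we require $G$ to be automorphically nontrivial with every color $0^\omega$, and in (3) we require $\cF=\{0^\omega\}$.
\end{thm}

\begin{proof}
Let $p=0$. By Theorem \ref{thm:MM}, each of (2) and (3) says that $\cS$ is the spectrum of a model of \DCF{0,1}. This implies (1), by Proposition \ref{prop:transfer}. In turn (1) implies (3), by Corollary \ref{cor:low} and \cite{HKSS}.

Now let $p$ be prime. Theorem \ref{thm:coding} gives $(2)\Rightarrow(1)$. For $(1)\Rightarrow(3)$, take $J$ from \cite{HKSS}, and let $\cF$ be the set of types realized in $K$. Each $\bfc\in\cS$ indexes the types of $K$, and in particular an enumeration of $\cF$. If $\bfc\sim_\cF\bfd$, then $\bfd$ indexes the types of $K$ as well, and $\bfd\in\cS$ by Theorem \ref{thm:invert}.

For $(3)\Rightarrow(2)$ we use generic copies, as in \cite{AKMS,Ch}, to attach colors to the jump of $J$. We then invert the jump in the manner of Soskova and Soskov \cite{SS} and Montalb\'an \cite{Mon}.

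We may assume that $\cF$ contains all finite sets. Indeed, let $\cF^+$ be the result of adding them. Each $\bfc\in\cS$ indexes an enumeration of $\cF$, hence one of $\cF^+$, and for such $\bfc$ the relation $\bfc\sim_{\cF^+}\bfd$ implies $\bfc\sim_\cF\bfd$. With this assumption, Lemma \ref{lem:index}(1) shows that each degree in $\cS$ computes a sequence whose range is exactly $\cF$.

\medskip\noindent\textbf{Finding the colors.}
Consider the Polish space of bijections $g:\omega\to J$. Each injective tuple $\vec b$ from $J$ gives a basic open set $[\vec b]$. Let $\Delta(g)\in2^\omega$ be the edge relation of the copy of $J$ pulled back along $g$, with pairs listed in order of their larger entry, and let $\Delta(\vec b)$ be the initial segment determined by $\vec b$. The Borel sets
$$Y_\Phi=\{g:\Phi^{\Delta(g)}\text{ is total and }\{\Phi^{\Delta(g)}(n,\cdot):n\in\omega\}=\cF\},$$
one for each Turing functional $\Phi$, cover the space. So some $Y_\Phi$ is comeager in some $[\vec a]$. Fix these $\Phi$ and $\vec a$, and call the injective tuples extending $\vec a$ \emph{conditions}.

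A condition $\vec b$ \emph{settles} $n$ if, for each $x$, all convergent computations $\Phi^{\Delta(\vec c)}(n,x)$, for conditions $\vec c\supseteq\vec b$, have the same value. Call this value $Z_{n,\vec b}(x)$. Since $Y_\Phi$ meets $[\vec b]$, the function $Z_{n,\vec b}$ is total and lies in $\cF$. Every $Z\in\cF$ arises in this way. Indeed, the sets $\{g\in[\vec a]:\Phi^{\Delta(g)}(n,\cdot)=Z\}$, for $n\in\omega$, cover $Y_\Phi\cap[\vec a]$, so one of them is dense in $[\vec b]$ for some condition $\vec b$. Then $\vec b$ settles that $n$, and $Z_{n,\vec b}=Z$. Notice that any copy of $J$ computes $Z_{n,\vec b}$ uniformly from $n$ and the image of $\vec b$, by searching for convergent computations.

\medskip\noindent\textbf{The colored graph.}
We define $H(e,\vec b)\in2^\omega$ for $e\in\omega$ and $\vec b\in J^{<\omega}$. If $\vec b$ is a condition which settles $n$, let $H(2n,\vec b)$ be $1$ followed by $Z_{n,\vec b}$. For any condition $\vec b$, let $H(2n+1,\vec b)=1\,\varepsilon\,0^j\,1\,0^\omega$, where $j$ codes $\Delta(\vec b)$, and the bit $\varepsilon$ tells whether $\Phi_n^{\Delta(\vec c)}(n)$ converges for some condition $\vec c\supseteq\vec b$. All other values of $H$ are $0^\omega$.

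The graph $G$ has three sorts of vertices:
\begin{itemize}
\item the elements of $J$, colored $0^\omega$;
\item the pairs $(e,\vec b)$, colored $10\,1^e\,0\,1^{|\vec b|}\,0$ followed by $H(e,\vec b)$;
\item the triples $(e,\vec b,i)$ with $i<|\vec b|$, colored $11\,1^i\,0^\omega$.
\end{itemize}
Its only edges join each $(e,\vec b,i)$ to $(e,\vec b)$ and to $b_i$. In any copy of $(G,\chi)$, the edges and colors let us pick out the elements of $J$ and search for the vertex representing a given pair $(e,\vec b)$. It follows that $\bfd\in\ISp(G,\chi)$ if and only if $\bfd$ indexes $H$ under some identification of $J$ with $\omega$.

\medskip\noindent\textbf{Verification.}
If $\bfd\in\cS$, identify $J$ with a copy of degree $\bfd$. The questions asked in defining $H$ are $\Sigma_1$ or $\Pi_1$ in $\bfd$, and we have seen how to obtain indices for the $Z_{n,\vec b}$. So $\bfd$ indexes $H$.

Conversely, suppose that $\bfd$ indexes $H$, with $J$ identified with $\omega$, and let $D\in\bfd$. Then $H\leq_TD'$. Using $D'$, build a bijection $g$ as a union of conditions, starting from $\vec a$. At step $n$, ask $H$ whether the current condition has an extension $\vec c$ with $\Phi_n^{\Delta(\vec c)}(n)$ convergent, and if so, search for one and move to it. Then append the least element not yet used. With $B=\Delta(g)$, we have $g\leq_TD'$ and $B'\leq_TD'$. Friedberg's jump inversion theorem, relative to $B$, gives $C\geq_TB$ with $C'\equiv_TD'$. Its degree $\bfc$ lies in $\cS$, since $\cS$ is closed upwards.

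List $D'$-computably the pairs $(n,\vec b)$ such that $\vec b$ settles $n$. The corresponding sets $Z_{n,\vec b}$ form an enumeration of $\cF$, which $\bfd$ indexes. So does $\bfc$: the oracle $C'$ can compute the list and the tuples $g^{-1}(\vec b)$, and these yield indices for the $Z_{n,\vec b}$ relative to the copy $B\leq_TC$. Thus $\bfc\sim_\cF\bfd$, and $\bfd\in\cS$.
\end{proof}

So the theories \DCF{p,m} give only two classes of spectra. We close by comparing them with each other and with the class of all spectra.

\begin{cor}
For $p$ prime and $m\geq1$, the spectra of countable models of \DCF{p,m} include all spectra of differentially closed fields of characteristic $0$, and also all upper cones $\{\bfd:\bfd\geq\bfb\}$. For $\bfb\neq\bfz$, no such cone occurs in characteristic $0$.
\end{cor}

\begin{proof}
The first inclusion is immediate from Theorem \ref{thm:main}. For a cone, give every vertex of an edgeless graph the same color, of degree $\bfb$. The last statement is \cite[Corollary 5.3]{MM} when $m=1$, and follows for all $m$ by Theorem \ref{thm:main}.
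\end{proof}

Slaman \cite{Sl} and Wehner \cite{We} showed that the nonzero degrees form the spectrum of a structure, and hence of a graph. No differentially closed field has this spectrum.

\begin{cor}
There are nonzero low degrees $\bfa_0$ and $\bfa_1$ such that, for all $p$ and $m$, every model of \DCF{p,m} with copies of both these degrees has a computable copy.
\end{cor}

\begin{proof}
Let $A_0\oplus A_1\leq_T\emptyset'$ be $1$-generic. It is standard that $A_0$ and $A_1$ are $1$-generic and low, and that their degrees $\bfa_0$ and $\bfa_1$ form a minimal pair. If both lie in $\Spec(K)$, then every type realized in $K$ is computable.

Fix an $A_0$-computable copy of $K$, and a functional $\Phi$ with $\Phi^{A_0}(\vec a,\cdot)=\tp(\vec a)$ for all tuples $\vec a$ from it. For each $\vec a$, the strings $\sigma$ for which $\Phi^\sigma(\vec a,\cdot)$ gives some wrong value form a c.e.\ set. By genericity, some initial segment of $A_0$ has no extension in this set. In particular, no two of its extensions give conflicting values for $\Phi(\vec a,\cdot)$. With $\emptyset'$ we can find an initial segment of $A_0$ with this last property, and searching through its extensions computes $\tp(\vec a)$. So $\bfz$ indexes the types of $K$, and $\bfz\in\Spec(K)$ by Theorem \ref{thm:invert}.
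\end{proof}

\end{document}
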